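\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{tm}{Theorem}[section]
\newtheorem{pr}[tm]{Proposition}
\newtheorem{lm}[tm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[tm]{Definition}

\newcommand{\proj}{\mathbb P}
\newcommand{\com}{\mathbb C}
\newcommand{\oh}{\mathcal O}
\newcommand{\ch}{\mathcal H}
\newcommand{\ti}{\mathrm{irr}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\si}{\sigma}
\newcommand{\Up}{\Upsilon}
\newcommand{\abs}{(\al,\be,s)}

\begin{document}
\title[An elementary proof of Vakil's recursion]
{Plane curves with multiple points on a conic:
An elementary proof of Vakil's recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of Vakil's recursion for irreducible
plane curves of any degree and genus with prescribed tangencies and multiple
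points along a conic.  The argument takes place on a single curve in the
linear system.  The multiplicities, which are the hard part of the theorem,
come from the implicit function theorem and the polynomial Pell equation.
No moduli space of maps, deformation space of tacnodes, or degeneration
formula is used.
\end{abstract}

\maketitle
\pagestyle{plain}
\tableofcontents

\section{Introduction}

This note gives a short proof of the recursion by which Vakil [V1] counts
irreducible plane curves with prescribed tangencies and multiple points
along a smooth conic $E$ (Theorem \ref{main}).  The degree and genus are
arbitrary, and so are the number, multiplicities and position of the points
on $E$.  Apart from routine facts about families of curves, the tools are
Riemann--Roch and the implicit function theorem.

Plane curves of arbitrary genus were counted by Ran [R], and then by
Caporaso and Harris [CH2], who found the recursion relative to a line.
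Their proof identifies the limit curves by semistable reduction, and finds
the multiplicities by studying a product of versal deformation spaces of
tacnodes.  A complete recent account is [BCD+].  Vakil carried the method
over to stable maps and to other surfaces ([V2], [V3]); the proof in [V1]
takes its dimension count, its list of limits and its multiplicities from
[V2].  Shoval and Shustin [SS] extended the recursion to allow one more
multiple point off the conic, adding tools from tropical geometry.  In
another direction, recursions of this kind can be deduced from general
gluing theorems, which then carry the difficulty.  For a line, Ionel and
Parker [IP] use the symplectic sum formula, and Gathmann and Markwig [GM]
use tropical curves and Mikhalkin's correspondence theorem.  For a conic,
Brugall\'e [B] and Ding and Hu [DH] use Li's degeneration formula [L].

Like Caporaso, Harris and Vakil, we move one point condition onto $E$.  The
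saving comes from the following observation.  On the curves being counted,
the restriction of the equation to $E$ is known in advance: it is
$\ep \pi$, where $\pi$ is the monic polynomial whose roots are the points of
contact.  After division by $\pi$, the equation near each tacnode that is to
be smoothed becomes exactly
$$
v^2 = A(\xi)^2 - \ep,
$$
with the same constant $\ep$ at all of them.  The genus condition then says
that $A$ is a Chebyshev polynomial, determined by a root of $\ep$.  Once
these roots are chosen, the remaining problem is a holomorphic perturbation
of the one that defines the residual curve, and so it has exactly one
solution.  The multiplicity is the number of choices of roots.

\subsection{An example}
To count rational cubics through eight points, move the points onto $E$ one
by one.  The limits that contain $E$ have the form $E+D$ with $D$ a line,
and one point of $D \cap E$ must be smoothed.  When the sixth point is
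moved, $D$ joins the last two points, and either point of $D \cap E$ can be
smoothed.  When the seventh is moved, $D$ passes through the last point, and
either contains one of the first six or is one of two tangents to $E$.  For
a tangent, the local equation is
$$
v^2 = (\xi^2 - 2\tau)^2 - \ep = \xi^2(\xi^2 - 4\tau), \qquad 4\tau^2 = \ep,
$$
and the two values of $\tau$ give two nodal cubics.  The total is
$2 + 6 + 2 \cdot 2 = 12$.

\subsection{Acknowledgement of sources}
Lemma \ref{dim} is the classical tangent space argument of Zariski and
Arbarello--Cornalba, with tangency conditions as in [CH2] Section 2 and
[V2].  The inequality in Proposition \ref{limit} is that of [CH2] Section 3
and [V2].  We apply it to a finite limit, of the kind studied in [AK], so
that there are no contracted components to exclude.  The role of Chebyshev
polynomials in smoothing a tacnode goes back to [CH1].  Inserting such local
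models into a global curve by the implicit function theorem is the idea of
Shustin's patchworking ([S], [SS]), which is the closest precedent for
Subsection \ref{typeII}.  Our contribution is the way the local equations
are set up (Lemmas \ref{split} and \ref{neck}), which reduces the whole
multiplicity calculation to one square system with invertible Jacobian.  No
result of the papers just mentioned is used below.

\section{Statement of results}

We work over $\com$, with the notation of [CH2] and [V1].  Sequences
$\al = (\al_1, \al_2, \dots)$ have non-negative integer terms, almost all
zero.  They are compared termwise, $e_k$ is the $k$th unit sequence, and
$$
|\al| = \sum \al_i, \qquad I\al = \sum i\al_i, \qquad
I^\al = \prod i^{\al_i}.
$$
Binomial and multinomial coefficients of sequences are products of the
termwise ones.  A multinomial coefficient is zero unless its lower entries
are non-negative and add up to the upper one.

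Let $E \subset \proj^2$ be a smooth conic and $H$ the class of a line.  A
{\em branch} of a reduced plane curve $C \not\supset E$ is a point of its
normalization $\nu \colon C^\nu \to C$.  Its {\em center} is its image in
the plane, and its {\em order} is its multiplicity in $\nu^*E$.

Fix $d \geq 1$, $g \geq 0$ and sequences $\al$, $\be$, $s$.  Let $\Ga$ be a
finite set of distinct points of $E$, labeled $p_{i,j}$
($1 \leq j \leq \al_i$) and $o_k$, with a point $o_k$ for each non-zero term
of $s$.  A branch is {\em free} if it is centered on $E \setminus \Ga$.  Let
$W^\circ \subset |dH|$ be the constructible set of reduced irreducible
curves $C \neq E$ of geometric genus $g$ whose branches on $E$ are exactly
\begin{itemize}
\item one branch of order $i$ at each $p_{i,j}$,
\item $s_k$ branches of order $1$ at each $o_k$, and
\item $\be_i$ free branches of order $i$, for each $i$.
\end{itemize}
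Put
$$
\Up = \Up^{d,g}(\be) = d + g + |\be| - 1,
$$
and let $N_\ti^{d,g}\abs$ be the number of members of $W^\circ$ through
$\Up$ general points.  It is zero unless $I\al + I\be + |s| = 2d$.

\begin{tm}[Vakil]
\label{main}
The number $N_\ti^{d,g}\abs$ is finite and independent of $\Ga$.  If
$I\al + I\be + |s| = 2d$ and $\Up > 0$, then
\begin{align*}
N_\ti^{d,g}\abs ={}& \sum_{\be_k > 0} k\, N_\ti^{d,g}(\al+e_k, \be-e_k, s) \\
&+ \sum \frac 1 \si \binom{\al}{\al^1, \dots, \al^l, \al - \sum \al^i}
\binom{\Up - 1}{\Up^1, \dots, \Up^l} \\
&\qquad \cdot \prod_{i=1}^l \binom{\be^i}{\ga^i} I^{\be^i - \ga^i}
N_\ti^{d^i,g^i}(\al^i, \be^i, s^i).
\end{align*}
Here $\Up^i = \Up^{d^i,g^i}(\be^i)$.  The second sum is over unordered lists
of $l \geq 0$ tuples $(d^i, g^i, \al^i, \be^i, \ga^i, s^i)$, with
$d^i \geq 1$ and $g^i \geq 0$, such that
$$
\sum_i d^i = d-2, \quad \sum_i \ga^i = \be, \quad \ga^i \lneq \be^i, \quad
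\sum_i s^i_k \in \{ s_k - 1, s_k \},
$$
and $\si$ is the number of permutations of the indices that fix the list.
\end{tm}

In [V1] the count is made on a closed variety $W^{d,g}\abs$, and the
branches counted by $\be$ are not required to avoid $\Ga$.  By Lemma
\ref{dim}, that variety has dimension at most $\Up$ and differs from
$W^\circ$ by a set of dimension less than $\Up$.  So the numbers agree, and
the hypothesis $\dim W^{d,g}\abs > 0$ of [V1] implies ours.

If $\Up = 0$, then $d=1$, $g=0$ and $\be = 0$.  Assuming $I\al + |s| = 2$,
the number is $0$ if some $s_k$ equals $2$, and $1$ otherwise (a chord or a
tangent of $E$).  These values start the recursion.  For the application to
the Gromov--Witten invariants of del Pezzo surfaces, see [V1] and [V3].

\subsection{The strategy}
For a point $p$ of the plane, let $H_p \subset |dH|$ be the hyperplane of
curves through $p$.  The members of $W^\circ$ through $\Up - 1$ general
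points sweep out a curve $B \subset |dH|$ of degree $N_\ti^{d,g}\abs$
(Subsection \ref{dimension}).  We intersect $B$ with $H_q$, for a general
point $q \in E$.  The intersection points that do not contain $E$ (Type I)
give the first sum (Subsection \ref{typeI}).  Those that contain $E$ (Type
II) are identified in Subsection \ref{limits}, and their multiplicities are
found in Subsection \ref{typeII}.  They give the second sum.

\section{Proof of results}

\subsection{Dimension counts}
\label{dimension}

Let $C \not\supset E$ be a reduced curve whose components $C_i$ have degree
$d_i$, geometric genus $g_i$, and $b_i$ free branches.  Put
$$
\Up(C_i) = d_i + g_i + b_i - 1 \geq 0, \qquad \Up(C) = \sum \Up(C_i).
$$
Let $\Theta$ be the reduced divisor of free branches on $C^\nu$, and let
$L_C = K_{C^\nu}(\Theta) \otimes \nu^*\oh(1)$.  By Riemann--Roch,
$h^0(L_C) = \Up(C)$.

Let $F$ and $Q$ be equations of $C$ and $E$.  A form $\dot F$ of the same
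degree as $F$ has a Poincar\'e residue, given in affine coordinates by
\begin{equation}
\label{eta}
\eta(\dot F) = \frac{\dot F \, dx}{Q \, \partial_y F}.
\end{equation}
This is a meromorphic section of $K_{C^\nu} \otimes \nu^*\oh(1)$, and it is
zero only if $\dot F \in \com F$.  In any local holomorphic coordinates the
same formula holds, for a suitable trivialization of $\oh(1)$.

Call $C$ {\em ordinary} if its singular points off $E$ are nodes, it is
smooth along $E \setminus \Ga$, and at each point of $\Ga$ its branches are
smooth and those of order $1$ have distinct tangents.

\begin{lm}
\label{dim}
Let $U$ be an irreducible locally closed set of reduced plane curves not
containing $E$, and let $C \in U$ be general.  Then $\eta$ embeds $T_C U$ in
$H^0(L_C)$, so $\dim U \leq \Up(C)$.  If equality holds and every $\Up(C_i)$
is positive, then $C$ is ordinary.
\end{lm}

\begin{proof}
As $C$ is general, near $C$ the normalizations form a smooth family.  The
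branches on $E$ and at the singular points move in disjoint sections, with
constant orders, and any failure to be ordinary persists along these
sections.  Take a path $F_t$ in $U$ through $C$, parametrize a branch by
$(x(z,t), y(z,t))$, and write a dot for $\partial_t$ at $t=0$.
Differentiating $F_t(x,y) = 0$ gives
$$
\eta = \eta(\dot F) = (\dot x \, dy - \dot y \, dx)/Q,
$$
which is regular off $E$.  At a branch of order $k$ on $E$, choose
coordinates with $Q = y$ and $y(z,t) = z^k$.  Then
$$
\eta = k \dot x \, dz / z .
$$
The pole is at most simple, and it is absent if the center does not move.
Hence $\eta \in H^0(L_C)$.

Under the further hypotheses, every section of $L_C$ arises in this way.
For $o \in C$, the scheme $\nu^{-1}(o)$ has degree
$\operatorname{mult}_o C_i \leq \max(d_i - 1, 1) < d_i + b_i$ on $C_i^\nu$.
So $H^1(L_C(-\nu^{-1}(o))) = 0$, and $\eta$ can be prescribed arbitrarily on
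$\nu^{-1}(o)$.  But each failure to be ordinary at $o$ would constrain it.

{\em Off $E$.}  At a singular branch $dx = dy = 0$, so $\eta$ vanishes.  At
a smooth branch the value of $\eta$ is the normal component of the velocity
of $o$.  So two tangent branches, or any three branches, give linearly
dependent values.

{\em On $E \setminus \Ga$.}  The value of $\eta$ in $L_C$ is $k$ times the
velocity of $o$ along $E$, so two branches give dependent values.  At a
singular branch $\dot x = \dot x(0) + O(z^2)$, so the value of $\eta$
determines its $1$-jet.

{\em On $\Ga$.}  Here $x = x(o) + \lambda(t) z + O(z^2)$, and the value of
$\eta$ is $k \dot\lambda$.  A singular branch has $\lambda \equiv 0$, and two
tangent branches of order $1$ have the same $\lambda$.
\end{proof}

\begin{lm}
\label{points}
Let $P$ be a set of $n$ general points.  Every reduced curve
$C \not\supset E$ of degree at most $d$ through $P$ has $\Up(C) \geq n$.
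Only finitely many have $\Up(C) = n$, and for these:
\begin{enumerate}
\item[(a)] $C$ is smooth at $P$, and no non-zero section of $L_C$ vanishes
on $P$;
\item[(b)] $C_i$ contains exactly $\Up(C_i)$ points of $P$;
\item[(c)] if every $\Up(C_i)$ is positive, then $C$ is ordinary.
\end{enumerate}
\end{lm}

\begin{proof}
Divide the reduced curves $C \not\supset E$ of degree at most $d$ into
finitely many smooth irreducible families $U$, on each of which $\Up(C)$ is
constant and Lemma \ref{dim} holds at every point.  The variety
$\{ (C, p_1, \dots, p_n) : C \in U, \ p_j \in C \}$ has dimension
$\dim U + n$.  So it dominates $(\proj^2)^n$ only if
$n \leq \dim U \leq \Up(C)$.  If $\Up(C) = n$, we get (c) and
$T_C U = H^0(L_C)$.  In that case a general fiber of the projection is
finite, and at its points the $p_j$ are smooth on $C$ and the projection is
unramified.  This is (a).  Finally, the first assertion shows that $C_i$
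contains at most $\Up(C_i)$ points of $P$, and (b) follows.
\end{proof}

In particular $N_\ti^{d,g}\abs$ is finite.  From now on assume
$I\al + I\be + |s| = 2d$ and $\Up > 0$.  Choose a general pair $(P,q)$, where
$P$ is a set of $\Up - 1$ points of the plane and $q \in E$.  Thus each of
$P$ and $q$ is general with respect to the other.

By Lemma \ref{dim}, the members of $W^\circ$ through $P$ form a set
$W^\circ_P$ of dimension at most one, and all but finitely many of them are
ordinary.  Let $B$ be the reduced curve, possibly empty, formed by the
one-dimensional components of its closure.  For a general point $p$ of the
plane, $B \cap H_p$ consists of the curves to be counted.  The intersection
is transverse: a non-zero tangent vector to $B$ gives a section of $L_C$
vanishing on $P$, which by Lemma \ref{points}(a) cannot also vanish at $p$.
Hence
\begin{equation}
\label{degree}
N_\ti^{d,g}\abs = \deg B = B \cdot H_q .
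\end{equation}

\subsection{Intersection points of Type I}
\label{typeI}

\begin{pr}
\label{multI}
The curves not containing $E$ contribute
$$
\sum_{\be_k > 0} k\, N_\ti^{d,g}(\al + e_k, \be - e_k, s)
$$
to $B \cdot H_q$, where $q$ is the additional point of $\Ga$.
\end{pr}

\begin{proof}
Outside finite sets, $B$ and $W^\circ_P$ coincide, are smooth, and consist
of ordinary curves.  The general point $q$ lies on none of the exceptional
curves, other than those containing $E$.  So the curves in question are the
members of $W^\circ_P$ through $q$, and each has a single branch at $q$.
Those for which this branch has order $k$ are, by definition, the curves
counted by $N_\ti^{d,g}(\al + e_k, \be - e_k, s)$.

Let $t$ be a local parameter on $B$ at such a curve.  Let $r(t)$ be the
center of this branch, in a coordinate on $E$ vanishing at $q$.  By generic
smoothness $r'(0) \neq 0$.  The equation $F_t(q)$ of $H_q$ is a unit times
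$r(t)^k$, so the multiplicity is $k$.
\end{proof}

\subsection{Determining the intersection points of Type II}
\label{limits}

\begin{defn}
A {\em residual pair} $(D,J)$ consists of a reduced curve $D \not\supset E$
of degree $d-2$ through $P$, with $\Up(D) = \Up - 1$, and a set $J$ of free
branches of $D$, such that:
\begin{enumerate}
\item[R1.] every component of $D$ has a branch in $J$;
\item[R2.] for each $i$, exactly $\be_i$ free branches outside $J$ have
order $i$;
\item[R3.] at $p_{i,j}$ the curve $D$ has no branch, or a single one, of
order $i$; at $o_k$ it has $s_k - 1$ or $s_k$ branches, all of order $1$.
\end{enumerate}
\end{defn}

When $d=2$, the curve $D$ is empty.  By Lemma \ref{points} there are
finitely many residual pairs, and $D$ is always ordinary.  We may therefore
identify its free branches with their centers.  Given R2, the condition
$\Up(D) = \Up - 1$ says that the genera $g_i$ of the components of $D$
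satisfy
\begin{equation}
\label{genus}
g = \sum (g_i - 1) + |J|.
\end{equation}

An {\em arc} will mean a non-constant holomorphic map $t \mapsto C_t$ from a
small disc $\Delta$ to $B$, with $C_0 \supset E$ and $C_t \in W^\circ$ for
$t \neq 0$.  Let $S \to \Delta$ be the normalization of its total space, and
$f \colon S \to \proj^2$ the natural map, which is finite on every fiber.
After replacing $t$ by a sufficiently divisible power and shrinking
$\Delta$, we may assume that $S_0$ is reduced, that $S_t = C_t^\nu$ for
$t \neq 0$, and that the branches of $C_t$ on $E$ trace out sections of
$S \to \Delta$.  We call these the {\em contact sections}; $|\be|$ of them
are free.  The curve $S_0$ is connected, of arithmetic genus $g$.

\begin{pr}
\label{limit}
For every arc there is a residual pair $(D,J)$ such that $C_0 = E + D$, and
$S_0$ is the union of $E$ and $D^\nu$ joined by a node at each point of $J$.
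The contact sections meet $S_0$ in distinct smooth points.  Those of these
points that lie on $D^\nu$ are exactly the branches of $D$ on $E$ outside
$J$, and each has the same order as its section.
\end{pr}

We call $(D,J)$ the {\em limit} of the arc.  Thus $J$ is the set of points
of $D \cap E$ that are not limits of points of $C_t \cap E$.

\begin{proof}
Let $Z$ be the union of the $c \geq 1$ components of $S_0$ that map onto
$E$.  Let $\tilde D_1, \dots, \tilde D_l$ be the normalizations of the other
components, and let $D$ be their reduced image.  Say $\tilde D_i$ has degree
$d_i = \deg f^*\oh(1)$, genus $g_i$, and $b_i$ points over
$E \setminus \Ga$.  Write $\de_\zeta$ for the $\de$-invariant of $S_0$ at a
point $\zeta$.  The degree and the arithmetic genus give
$$
\sum d_i \leq d - 2c, \qquad
\sum (g_i - 1) \leq g - 1 + c - \sum \de_\zeta .
$$

Let $b_\zeta$ be the number of the points counted by $\sum b_i$ that lie
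over $\zeta$.  Let $u_\zeta$ be the number of free sections through $\zeta$.
We claim that
\begin{equation}
\label{local}
b_\zeta \leq \de_\zeta + u_\zeta .
\end{equation}
There are at most $\de_\zeta + 1$ branches of $S_0$ at $\zeta$.  If
$\zeta \in Z$, one of them belongs to $Z$, so $b_\zeta \leq \de_\zeta$.  If
$\zeta \notin Z$ and $f(\zeta) \in E$, then some contact section passes
through $\zeta$, because $f^{-1}(E)$ has pure dimension one.  When
$b_\zeta > 0$ that section is free, so $u_\zeta \geq 1$.  This proves
(\ref{local}), and hence $\sum b_i \leq \sum \de_\zeta + |\be|$.

Passing from $\tilde D_i$ to its image does not increase $d_i$, $g_i$ or
$b_i$.  As $D$ contains $P$, Lemma \ref{points} gives
$$
\Up - 1 \leq \Up(D) \leq \sum (d_i + g_i + b_i - 1) \leq \Up - c .
$$
So $c = 1$, and all the displayed inequalities are equalities.  In
particular $Z \to E$ has degree one, and is an isomorphism.

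Equality in (\ref{local}) shows that the singular points of $S_0$ lie over
$E \setminus \Ga$.  As $S_0$ is connected, every $b_i$ is positive.  So
every term $d_i + g_i + b_i - 1$ is positive, and equality forces the
$\tilde D_i$ to map birationally onto distinct curves.  Thus $C_0 = E + D$,
and $D$ is ordinary by Lemma \ref{points}(c).  It follows that
$$
\de_\zeta + u_\zeta = b_\zeta \leq 1 \quad \text{for all } \zeta .
$$
So a free branch of $D$ either meets $Z$ in a node and lies on no contact
section, or is a smooth point of $S_0$ on exactly one free section.  This
accounts for all the singular points and all the free sections.  Let $J$ be
the set of branches of the first kind.  Connectedness gives R1.

At a point $\zeta$ over $\Ga$, the curve $S_0$ is smooth and $f|_{S_0}$ is an
immersion.  So $f|_{S_t}$ is injective near $\zeta$.  The contact sections
through $\zeta$ all have the constant image $f(\zeta)$, so there is at most
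one.  Thus each branch of $D$ on $E$ outside $J$ lies on exactly one contact
section, and it has the same order by conservation of zeros.  This gives R2.
It also gives R3, since $Z$ has only one point over each point of $\Ga$.
\end{proof}

\subsection{Multiplicity of $H_q$ at the points of Type II}
\label{typeII}

Fix a residual pair $(D,J)$.  Choose affine coordinates $X,Y$ in which $E$
is the parabola $Y = X^2$ and $q$ is its point at infinity.  Put
$$
x = X, \qquad y = Y - X^2 .
$$
Degrees of plane curves are still measured in $X,Y$.  Let $G_0$ be an
equation of $D$.  As $q$ is general, the sets $P$, $\Ga$, $D \cap E$ and
$\operatorname{Sing} D$ lie in the affine plane.  Also the tangents to $D$
at the points of $J$ miss $q$, that is, $\partial_y G_0 \neq 0$ on $J$.

Restriction to $E$ maps the polynomials of degree at most $d$ onto the
polynomials $\pi(x)$ of degree at most $2d$.  Choose a linear right inverse
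$\pi \mapsto \tilde\pi$.  In the space of polynomials of degree at most
$d-2$, choose an affine hyperplane $\Lambda$ containing $G_0$ but not $0$.
Then the equations $yG + \tilde\pi$ with $G \in \Lambda$ form an affine
chart of $|dH|$ around $E+D$, independent of $J$.  In this chart $H_q$ is
defined by the coefficient $\ep$ of $x^{2d}$ in $\pi$.

Let $r^0_j$ and $k_j$ ($1 \leq j \leq |\be|$) be the $x$-coordinates and the
orders of the free branches of $D$ outside $J$.  For $r$ near $r^0$, put
$$
\pi_r(x) = \prod_{i,j} (x - x(p_{i,j}))^i \prod_k (x - x(o_k))^{s_k}
\prod_j (x - r_j)^{k_j},
$$
a monic polynomial of degree $2d$.  For $w = (G, r, \ep)$ near
$w_0 = (G_0, r^0, 0)$, put
$$
F_w = yG + \ep \tilde\pi_r = y M + \ep \pi_r(x).
$$
Here $M = M(x,y)$ is a polynomial that depends holomorphically on $w$ and
equals $G$ when $\ep = 0$.  By Proposition \ref{limit}, every arc with limit
$(D,J)$ has the form $F_{w(t)} = 0$, with $w(t) \to w_0$.

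We will write down equations for these $w$, one group for each special point
$o$ of $D$.  ``Near $o$'' means in a fixed small neighborhood of $o$, with
$w$ sufficiently close to $w_0$.  Let $\ch$ be the Banach algebra of
functions continuous on a small closed disc and holomorphic inside it.  We
use the implicit function theorem in complex Banach spaces ([D] Section
10.2): if a holomorphic equation has a solution at which its derivative in
the unknowns is bijective, then for nearby values of the parameters it has a
unique nearby solution, which is holomorphic in the parameters.

\subsubsection*{Points outside $J$}
Let $o \in (D \cap E) \setminus J$, and let $n = (D \cdot E)_o$.  Put
$c = x(o)$ if $o \in \Ga$, and $c = r_j$ if $x(o) = r^0_j$.  Say that a
function $h(x,y)$ {\em satisfies the contact condition at $o$} if
\begin{itemize}
\item $h$ has multiplicity at least $n$ at $o$, when $o$ is one of the $o_k$;
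\item $(x-c)^n$ divides $h(x,0)$, otherwise.
\end{itemize}
These are $\binom{n+1}{2}$ and $n$ equations respectively on the Taylor
coefficients of $h$.  At $w_0$, the function $G_0$ satisfies them.

\begin{lm}
\label{split}
There is a function $G^o(x,y)$ near $o$, holomorphic in $(x,y,w)$ and equal
to $G$ when $\ep = 0$, with the following properties.
\begin{enumerate}
\item[(a)] Suppose $G^o$ satisfies the contact condition and $\ep \neq 0$.
Then near $o$ the curve $F_w = 0$ is a union of smooth discs, one close to
each branch of $E+D$.  Its branches on $E$ there are those required in the
definition of $W^\circ$.
\item[(b)] Along any arc with limit $(D,J)$, the function $G^o$ satisfies
the contact condition.
\end{enumerate}
\end{lm}

\begin{proof}
Take the disc to be centered at $x(o)$.  Consider the equation
\begin{equation}
\label{division}
\phi \, M(x, \ep\phi) + \pi_r = \rho
\end{equation}
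for $\phi \in \ch$ and a polynomial $\rho(x)$ of degree less than $n$.  At
$w_0$ it has the solution $\phi_0 = -\pi_{r^0}/G_0(x,0)$, $\rho = 0$, where
$\phi_0$ is holomorphic by R3 and the choice of $r^0$.  The derivative there
is $(\dot\phi, \dot\rho) \mapsto \dot\phi \, G_0(x,0) - \dot\rho$, which is
bijective by division with remainder.  So (\ref{division}) has a unique
nearby solution for each $w$.  It satisfies $F_w(x, \ep\phi) = \ep\rho$, so
we can define $G^o$ by
$$
F_w = (y - \ep\phi) \, G^o + \ep\rho .
$$
Then $G^o = G$ when $\ep = 0$, and setting $y = 0$ gives
$\pi_r = \rho - \phi \, G^o(x,0)$.

(a) Both $\pi_r$ and $G^o(x,0)$ are divisible by $(x-c)^n$.  Hence
$\rho = 0$, and $F_w = (y - \ep\phi) G^o$.  The curve $G^o = 0$ is a small
perturbation of $D$.  If $o = o_k$, it consists of $n$ smooth discs through
$o$ transverse to $E$, as one sees by blowing up $o$.  Otherwise it is one
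smooth disc, meeting $E$ to order $n$ at $x = c$.  The remaining disc
$y = \ep\phi$ meets $E$ at the zeros of $\phi = -\pi_r/G^o(x,0)$.  There are
none unless $o = o_k$ and $n = s_k - 1$.  In that case there is a simple
zero at $o$, which supplies the missing branch.

(b) The point $o$ of the component $E$ of $S_0$ is smooth on $S_0$.  So
$C_t$ contains a graph $y = \psi_t(x)$, with $\psi_t \to 0$ in $\ch$.  On
the boundary of the disc,
$$
\psi_t / \ep = -\pi_r / M(x, \psi_t) \longrightarrow \phi_0 ,
$$
and by the maximum principle $\psi_t/\ep \to \phi_0$ in $\ch$.  By
uniqueness, $(\psi_t/\ep, 0)$ is the solution $(\phi, \rho)$ of
(\ref{division}).  So $G^o = 0$ is the union of the other discs of $C_t$
near $o$, which tend to the branches of $D$.  By Proposition \ref{limit},
each carries a contact section of the same order as its limit.  This is the
contact condition.
\end{proof}

\subsubsection*{Points of $J$}
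We need a standard normal form.  Let $h(x,u)$ be holomorphic, and suppose
$h(x,u_0)$ has a zero of order $m \geq 1$ at $x_0$.  Then near $(x_0,u_0)$
\begin{equation}
\label{normal}
h = \xi^m + a_2(u) \xi^{m-2} + \dots + a_m(u),
\end{equation}
where $\xi(x,u)$ and the $a_i(u)$ are holomorphic and vanish at the base
point, and $\partial_x \xi \neq 0$.  Indeed, $h(x,u_0) = \xi_0^m$ for a
coordinate $\xi_0$, and the derivative
$(\dot\xi, \dot a) \mapsto m \xi_0^{m-1} \dot\xi + \sum \dot a_i \xi_0^{m-i}$
is a bijection $\ch \times \com^{m-1} \to \ch$, again by division with
remainder.

Define the Chebyshev polynomials $T_m(\xi, \tau)$ by
$$
T_m(z + \tau/z, \tau) = z^m + (\tau/z)^m .
$$
Then $T_1 = \xi$, and $T_m = \xi^m - m\tau\xi^{m-2} + \cdots$ for
$m \geq 2$.  Also $T_m(\xi, 0) = \xi^m$.

\begin{lm}
\label{neck}
Let $o \in J$ have order $m$.  Near $o$ there are coordinates $\xi(x)$ and
$v(x,y)$, holomorphic in $w$, such that
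$$
F_w / \pi_r = v^2 - A^2 + \ep, \qquad
A = \xi^m + a_2(w) \xi^{m-2} + \dots + a_m(w).
$$
Here $a_i(w_0) = 0$, and $A$ is a unit times $M(x,0)$.  For $\ep \neq 0$,
the normalization of $F_w = 0$ near $o$ is an annulus if and only if
$A = T_m(\xi, \tau)$ for some $\tau$ with $4\tau^m = \ep$.  Such a $\tau$ is
unique.
\end{lm}

\begin{proof}
The function $\pi_r$ is a unit near $o$.  At $x = x(o)$ and $w = w_0$, the
function $yM/\pi_r$ has a double zero in $y$.  By (\ref{normal}), with
parameters $(x,w)$, it equals $v^2 + a(x,w)$.  Setting $y = 0$ gives
$a = -A^2$, where $A = v(x,0)$.  Differentiating in $y$ at $y = 0$ gives
$M(x,0)/\pi_r = 2A \, \partial_y v(x,0)$.  So $A$ is a unit times $M(x,0)$,
and (\ref{normal}) applied to $A$ gives $\xi$.

The curve $v^2 = A^2 - \ep$ is a double cover of the $\xi$-disc, and all
$2m$ roots of the polynomial $A^2 - \ep$ lie in that disc.  By
Riemann--Hurwitz, the normalization is an annulus exactly when just two
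roots have odd multiplicity.  This is the Pell equation
$$
A^2 - \ep = R(\xi)^2 \left( (\xi - b)^2 - 4\tau \right),
\qquad R \text{ monic}, \quad \tau \neq 0 .
$$
Suppose it holds, and put $\xi = b + z + \tau/z$ and
$v = (z - \tau/z) R(\xi)$.  Then $(A+v)(A-v) = \ep$ in $\com[z, z^{-1}]$.
So $A + v$ is a monomial, equal to its top term $2z^m$.  Replacing $z$ by
$\tau/z$ gives $A - v = 2(\tau/z)^m$.  Hence $\ep = 4\tau^m$ and
$A = T_m(\xi - b, \tau)$, and the coefficient of $\xi^{m-1}$ shows that
$b = 0$.

Conversely, $T_m^2 - 4\tau^m = (z^m - (\tau/z)^m)^2$ is $\xi^2 - 4\tau$
times the square of a polynomial in $\xi = z + \tau/z$.  Finally
$\tau = -a_2/m$ if $m \geq 2$, and $\tau = \ep/4$ if $m = 1$.
\end{proof}

\subsubsection*{The global system}
Write $m_o$ for the order of $o \in J$.

\begin{pr}
\label{multII}
For each small $\ep \neq 0$, exactly $\prod_{o \in J} m_o$ points of $B$
near $E+D$ have this value of $\ep$ and lie on arcs with limit $(D,J)$.
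\end{pr}

\begin{proof}
Regard $\ep$ and $\tau = (\tau_o)_{o \in J}$ as independent small
parameters.  Consider the following equations for the unknowns $(G,r)$.
\begin{enumerate}
\item[E1.] $F_w$ vanishes on $P$.
\item[E2.] For each node $o$ of $D$ off $E$, the function $F_w$ vanishes at
its unique critical point near $o$.
\item[E3.] For each $o \in (D \cap E) \setminus J$, the function $G^o$
satisfies the contact condition.
\item[E4.] For each $o \in J$, the coefficients $a_2, \dots, a_{m_o}$ of $A$
equal those of $T_{m_o}(\xi, \tau_o)$.
\end{enumerate}
They are holomorphic in $(G, r, \ep, \tau)$, and $(G_0, r^0)$ solves them
when $\ep = 0$ and $\tau = 0$.

{\em The system is square.}  Put $d' = d-2$, and let $\de = \sum \de_o$ be
the total $\de$-invariant of $D$.  At a point $o$, E2--E4 impose
$\de_o + (D \cdot E)_o$ equations, or one fewer if $o \in J$.  Since
$\sum (g_i - 1) + \de = d'(d'-3)/2$, the number of equations is
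$$
\Up(D) + \de + 2d' - |J| = 3d' + \sum (g_i - 1) + \de + |\be|
= \frac{d'(d'+3)}{2} + |\be| .
$$
This is the number of unknowns.

{\em Its Jacobian is invertible.}  Set $\ep = 0$ and $\tau = 0$.  Then
$F_w = yG$, each $G^o$ is $G$, and each $A$ is a unit times $G(x,0)$.  Let
$(\dot G, \dot r)$ lie in the kernel of the derivative at $(G_0, r^0)$.  By
E1 and E2, $\dot G$ vanishes on $P$ and at the nodes of $D$ off $E$.  By E3,
$\dot G$ has multiplicity at least $n$ at an $n$-fold point $o_k$.  Also by
E3, at any other branch of order $n$ outside $J$, the function $\dot G(x,0)$
vanishes to order at least $n$ if the center is in $\Ga$, and at least $n-1$
if the branch is free.  At a branch of order $m$ in $J$, E4 gives
$\dot A = m \xi^{m-1} \dot\xi$, so $\dot G(x,0)$ vanishes to order at least
$m-1$.

Now consider the residue (\ref{eta}) on $D^\nu$:
$$
\eta(\dot G) = \frac{\dot G}{y} \cdot \frac{dx}{\partial_y G_0}.
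$$
The second factor is regular at the smooth affine points of $D$, and has a
pole of order $n-1$ on each branch of an ordinary $n$-fold point.  At
infinity $D$ is smooth and misses $E$, so $\eta(\dot G)$ is regular there.
The vanishing just found therefore makes $\eta(\dot G)$ a section of $L_D$
that vanishes on $P$.  By Lemma \ref{points}(a) it is zero.  So
$\dot G \in \com G_0$, and $\dot G = 0$ because it is tangent to $\Lambda$.
The equation $\partial_x^{k_j - 1} G(r_j, 0) = 0$ in E3 then gives
$\dot r_j = 0$.

Hence, for all small $(\ep, \tau)$, the system has exactly one solution near
$(G_0, r^0)$.  Fix $\ep \neq 0$, and let $\tau$ run through the $\prod m_o$
solutions of
\begin{equation}
\label{roots}
4 \tau_o^{m_o} = \ep \qquad (o \in J).
\end{equation}
The resulting curves are distinct, since the curve determines $w$, and $w$
determines $\tau$ by Lemma \ref{neck}.

{\em These curves lie on arcs with limit $(D,J)$.}  Let $C$ be one of them.
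Away from the singular points of $E+D$, it is smooth and isotopic to $E+D$.
The nodes of $D$ off $E$ persist, by E2.  So by Lemmas \ref{split}(a) and
\ref{neck}, $C$ is reduced, and $C^\nu$ is obtained topologically from
$E \sqcup D^\nu$ by replacing the two discs at each point of $J$ with an
annulus.  It is connected by R1, and has genus $g$ by (\ref{genus}).

The curve $C$ meets $E$ only at the roots of $\pi_r$.  Near $D$, its
branches there are the required ones by Lemma \ref{split}(a).  At a point of
$\Ga \setminus D$ it is smooth, with the order given by $\pi_r$; if that
point is $o_k$, then $s_k = 1$ by R3.  So $C \in W^\circ_P$.  As $\ep$
varies, these curves form finitely many analytic curves ending at $E+D$,
which must lie in $B$.  Their limit is $(D,J)$, because $r \to r^0$.

{\em There are no others.}  Consider any arc with limit $(D,J)$.  It
satisfies E1.  It satisfies E2, because the two smooth points of $S_0$ over
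a node of $D$ give two crossing discs in $C_t$.  It satisfies E3 by Lemma
\ref{split}(b).  At $o \in J$, the node of $S_0$ opens into an annulus in
the smooth curve $S_t$.  So by Lemma \ref{neck}, E4 holds for some $\tau$
satisfying (\ref{roots}).  By uniqueness, $C_t$ is one of the curves found
above.
\end{proof}

\subsection{The recursive formula}

The intersection multiplicity of the reduced curve $B$ with
$H_q = \{ \ep = 0 \}$ at $E + D$ is the number of nearby points of $B$ at
which $\ep$ takes a given small non-zero value.  So (\ref{degree}) and
Propositions \ref{multI}, \ref{limit} and \ref{multII} give
\begin{equation}
\label{final}
N_\ti^{d,g}\abs = \sum_{\be_k > 0} k\, N_\ti^{d,g}(\al+e_k, \be-e_k, s)
+ \sum_{(D,J)} \ \prod_{o \in J} m_o ,
\end{equation}
where the last sum is over all residual pairs.

It remains to sort the pairs.  A component $D_i$ of $D$ has a degree $d^i$,
a genus $g^i$ and contact data $(\al^i, \be^i, s^i)$.  Let $\ga^i$ record
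the orders of its free branches outside $J$.  By R1--R3, these tuples form a
list as in Theorem \ref{main}, and $\prod m_o = \prod I^{\be^i - \ga^i}$.  A
residual pair with numbered components and a given list is specified by the
following choices.
\begin{itemize}
\item The points $p_{i,j}$ on each component, in
$\binom{\al}{\al^1, \dots, \al^l, \al - \sum \al^i}$ ways.
\item The points of $P$ on each component, in
$\binom{\Up-1}{\Up^1, \dots, \Up^l}$ ways, by Lemma \ref{points}(b).
\item Each curve $D_i$, in $N_\ti^{d^i,g^i}(\al^i, \be^i, s^i)$ ways.
\item Its free branches outside $J$, in $\binom{\be^i}{\ga^i}$ ways.
\end{itemize}
Every such choice does give a residual pair.  Indeed, by Lemma \ref{points},
$D_i$ misses the points of $\Ga$ and of $P$ that were not assigned to it.
Since $\Up^i \geq |\be^i| > 0$, it follows that the $D_i$ are distinct.
Each pair has $\si$ numberings that match its list.  So (\ref{final}) is the
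formula of Theorem \ref{main}.

Finally, every count on the right of that formula involves fewer than $\Up$
general points, and the counts with $\Up = 0$ do not depend on $\Ga$.  By
induction on $\Up$, neither does $N_\ti^{d,g}\abs$.  This completes the
proof of Theorem \ref{main}. \qed

\end{document}
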